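\documentclass[twoside,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\def\FF{\mathbb F}
\def\calP{{\mathcal P}} \def\calB{{\mathcal B}} \def\calD{{\mathcal D}}
\def\calE{{\mathcal E}} \def\calS{{\mathcal S}} \def\calT{{\mathcal T}}
\def\calJ{{\mathcal J}} \def\calW{{\mathcal W}}
\def\Aut{{\sf Aut}} \def\Sym{{\rm Sym}} \def\Alt{{\rm Alt}}
\def\A{{\rm A}} \def\S{{\rm S}} \def\M{{\rm M}}
\def\AGL{{\rm AGL}} \def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}}
\def\a{\alpha} \def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemCNT}{Lemma (Cameron, Neumann, Teague)}
\newtheorem*{lemM}{Lemma (Mar\'oti)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
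\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Flag-transitive block designs]{Flag-transitive block designs on almost all numbers of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the flag-transitive $2$-designs on $v$ points, with no condition on the block size, the index or the group, for all but $x^{1/2+o(1)}$ of the integers $v\le x$. Each non-trivial one is cyclotomic, arises from a projective line, or is obtained by an explicit wreath construction from a smaller flag-transitive design. The exponent $1/2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

A {\it $2$-$(v,k,\lambda)$ design}, or simply a {\it design}, is a pair $\calD=(\calP,\calB)$ consisting of a set $\calP$ of $v$ points and a set $\calB$ of $b$ subsets of $\calP$, called blocks, such that\,:
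\begin{itemize}
\item all blocks have the same size $k$, where $2\le k<v$, and
\item every pair of points lies in the same number $\lambda>0$ of blocks.
\end{itemize}

Every point then lies in $r=\lambda(v-1)/(k-1)$ blocks. The design is {\it trivial} if all $k$-subsets of $\calP$ are blocks. A {\it flag} is a pair $(\a,B)$ with $\a\in B\in\calB$, and $\calD$ is {\it $G$-flag-transitive} if the group $G\le\Aut(\calD)$ has a single orbit on flags. We study the following old problem, which is the starting point of the recent paper \cite{CHLW} of Chen, Hua, Li and Wu.\smallskip

\noindent{\bf Problem A.} Determine all flag-transitive designs.\smallskip

The known classifications impose a further condition. Some restrict the parameters: apart from one-dimensional affine groups, the problem is solved for $\lambda=1$ in \cite{BDDKLS}, for $\gcd(r,\lambda)=1$ in \cite{Alavi}, and for $\lambda=2$ in \cite{LM}. Others strengthen the symmetry, as in the classifications of $2$-transitive symmetric designs \cite{Kantor} and of locally $2$-homogeneous designs \cite{CHLW}. For point-imprimitive groups there are constructions and bounds on the parameters\,; see \cite{ADP,CP93,CP16,DP21,DP23}.

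In this paper $k$, $\lambda$ and $G$ are arbitrary, and we leave out a sparse set of values of $v$ instead. Call a set of positive integers {\it thin} if, for every $\eps>0$, it has $O_\eps(x^{1/2+\eps})$ members up to $x$. The imprimitive examples are described by the following data.

\begin{definition}\label{def:seed}
Let $\calD_0=(\Delta,\calB_0)$ be a design, possibly trivial. Let $\calT$ be a partition of $\calB_0$, whose parts are called {\it types}, and let $\calJ$ be a family of $j$-subsets of $\calT$ that covers $\calT$. Denote by $L$ the group of all automorphisms of $\calD_0$ preserving $\calT$ and $\calJ$, and by $N$ the kernel of $L$ on $\calT$. Then $\calS=(\calD_0,\calT,\calJ)$ is a {\it seed} if
\begin{itemize}
\item[(i)] $N$ is transitive on $\Delta$ and on each type, and
\item[(ii)] $L$ is transitive on the triples $(\a,C,J)$ such that $(\a,C)$ is a flag of $\calD_0$ and $J\in\calJ$ contains the type of $C$.
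\end{itemize}
\end{definition}

The design $\calD_0$ of a seed is flag-transitive, and every flag-transitive design gives a seed with a single type. Our main result is as follows. The three families in it are examined in Section \ref{sec:exam}.

\begin{theorem}\label{thm:main}
There is a thin set $\calE$ with the following property. A non-trivial design on $v\notin\calE$ points is flag-transitive if and only if it is isomorphic to one of the following, where $p$ denotes a prime.
\begin{itemize}
\item[\bf(1)] {\rm(Cyclotomic designs.)} Here $\calP=\FF_p$, and the blocks are the sets $aH+\beta$ with $a\in U$ and $\beta\in\FF_p$. The subgroups $H\le U\le\FF_p^\times$ are such that the elements $\zeta-1$, for $1\ne\zeta\in H$, are equally distributed among the cosets of $U$.\smallskip
\item[\bf(2)] {\rm(Projective line designs.)} Here $\calP=\FF_p\cup\{\infty\}$ and $\calB=B^G$, where $G$ is $\PSL_2(p)$ or $\PGL_2(p)$, and $B$ is an orbit of a subgroup of $G$ which is cyclic, dihedral, $\A_4$, $\S_4$ or $\A_5$.\smallskip
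\item[\bf(3)] {\rm(Wreath designs $\calW(\calS,d)$.)} Here $\calS$ is a seed with $c$ points and block size $\ell$, and $d\ge2$ is such that
\[s=1+\frac{c(\ell-1)}{\ell(c-1)}\,(d-1)\]
is an integer divisible by $j$. The point set is $\Delta\times\{1,\dots,d\}$. The blocks are the sets $\bigcup_i B_i\times\{i\}$ such that, for some $J\in\calJ$, each type in $J$ contains $B_i$ for exactly $s/j$ indices $i$, and the other $d-s$ sets $B_i$ are empty.
\end{itemize}
Further, every set $\calE$ with this property has at least $(1+o(1))\sqrt{x/2}$ members up to $x$.
\end{theorem}

When $\calD_0$ is trivial and there is one type, $\calW(\calS,d)$ is a design of Cameron and Praeger \cite{CP93}, and iterating gives those of Amarra, Devillers and Praeger \cite{ADP}. A partition of the blocks of $\calD_0$, into parallel classes, is also used in the construction in \cite{CP16}. The main content of Theorem \ref{thm:main} is that, outside a thin set, family {\bf(3)} contains {\it all} imprimitive examples. Wreath designs have very many blocks, which gives the following.

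\begin{corollary}\label{cor:small}
A non-trivial flag-transitive design with $v\notin\calE$ and $b\le 2^{v^{1/3}/2}$ is a cyclotomic design or a projective line design.
\end{corollary}

For most $v$ only small seeds occur, and the designs can be counted up to isomorphism. Let $\nu(v)$ be the number of isomorphism classes of non-trivial flag-transitive designs on $v$ points.

\begin{corollary}\label{cor:density}
The following hold.
\begin{itemize}
\item[\rm(1)] Outside a set of $v$ of upper density $O_\eps(M^{-1+\eps})$, every non-trivial flag-transitive design on $v$ points is a wreath design whose seed has at most $M$ points.
\item[\rm(2)] For each $n\ge0$ the set $\{v\mid\nu(v)=n\}$ has a natural density $\delta_n$. Further, $\sum_n\delta_n=1$ and $0<\delta_0\le5/6$.
\end{itemize}
\end{corollary}

\begin{table}[ht]
\small
\caption{The wreath designs with $c\le5$ (in each row, $v>c$)}\label{tab}
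\centering
\begin{tabular}{cclcll}
\toprule
$c$ & $\ell$ & Types & $j$ & $v$ & $k$\\
\midrule
$3$ & $2$ & one & $1$ & $3\bmod 12$ & $(v+1)/2$\\
\midrule
$4$ & $2$ & one & $1$ & $4\bmod 12$ & $(v+2)/3$\\
 & $2$ & three perfect matchings & $1$ & $4\bmod 12$ & $(v+2)/3$\\
 & $2$ & three perfect matchings & $3$ & $16\bmod 36$ & $(v+2)/3$\\
 & $3$ & one & $1$ & $4\bmod 36$ & $(2v+1)/3$\\
\midrule
$5$ & $2$ & one & $1$ & $5\bmod 40$ & $(v+3)/4$\\
 & $2$ & two pentagons & $1$ & $5\bmod 40$ & $(v+3)/4$\\
 & $2$ & two pentagons & $2$ & $45\bmod 80$ & $(v+3)/4$\\
 & $3$ & one & $1$ & $5\bmod 30$ & $(v+1)/2$\\
 & $4$ & one & $1$ & $5\bmod 80$ & $(3v+1)/4$\\
\bottomrule
\end{tabular}
\end{table}

\noindent{\bf Remark on Theorem \ref{thm:main}.} The theorem does not solve Problem A in full. The set $\calE$, defined in \eqref{eq:E}, contains the proper prime powers and the sizes of the projective spaces of dimension at least $2$. We do not decide for which $p$ the residue condition in {\bf(1)} holds, a question which includes the open problem of flag-transitive projective planes. Finally, {\bf(3)} is recursive, with a seed on fewer than $v^{2/3}$ points. This recursion is unavoidable, since each flag-transitive design occurs as $\calD_0$ for a whole arithmetic progression of values of $v$.\smallskip

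The proof depends on the classification of finite simple groups through three results. One is the list of finite $2$-transitive groups \cite[Thm.\,5.3]{Cameron}. The other two are the main theorem of \cite{CNT} and \cite[Thm.\,1.1]{Maroti}.

\begin{lemCNT}
The number of integers $n\le x$ that are degrees of primitive groups other than $\A_n$ and $\S_n$ is $2\pi(x)+O(x^{1/2})$.
\end{lemCNT}

\begin{lemM}
Let $H$ be a primitive group of degree $n$. Then $|H|\le n^{1+\log_2n}$, or $H$ is a Mathieu group, or $\A_m^z\le H\le\S_m\wr\S_z$ with $n=\binom{m}{a}^z$ and $1\le a\le m/2$.
\end{lemM}

Let $\calD$ be $G$-flag-transitive. If $G$ is imprimitive on $\calP$, choose a {\it maximal} invariant partition $\Sigma$, that is, one with $G^\Sigma$ primitive. There are three cases\,:
\begin{itemize}
\item[\bf(A)] $G$ is primitive on $\calP$.
\item[\bf(B)] $G$ is imprimitive on $\calP$, and $G^\Sigma$ contains $\Alt(\Sigma)$.
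\item[\bf(C)] $G$ is imprimitive on $\calP$, and $G^\Sigma$ does not contain $\Alt(\Sigma)$.
\end{itemize}
After the preparation in Sections \ref{sec:prelim} and \ref{sec:exam}, these are treated in Sections \ref{sec:prim}, \ref{sec:alt} and \ref{sec:rest}. The structure theorem for {\bf(B)}, Proposition \ref{prop:alt}, holds for all large $v$. Section \ref{sec:count} deals with isomorphisms and completes the proofs.

We use the following notation\,:

- $[d]$\,: the set $\{1,\dots,d\}$\,;

- $G_\Delta$, $G_\Delta^\Delta$\,: the setwise stabilizer of $\Delta$, and the group it induces on $\Delta$\,;

- $\tau(n)$\,: the number of divisors of $n$, so that $\tau(n)=O_\eps(n^\eps)$\,;

- $B_i$\,: the {\it slice} $\{\a\mid(\a,i)\in B\}$ of a set $B\subseteq\Delta\times[d]$\,;

- $y\pi$\,: the element $(\a,i)\mapsto(\a^{y_i},i^\pi)$ of $\Sym(\Delta)\wr\S_d$, with {\it entries} $y_1,\dots,y_d$.

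\section{Flag-transitive designs}\label{sec:prelim}

We begin with a standard count.

\begin{lemma}\label{lem:count}
Let $\calD$ be $G$-flag-transitive, and let $\Gamma\subseteq\calP\setminus\{\a\}$ be $G_\a$-invariant. Then every block through $\a$ meets $\Gamma$ in exactly $|\Gamma|(k-1)/(v-1)$ points.
\end{lemma}

\begin{proof}
The $r$ blocks through $\a$ all meet $\Gamma$ in the same number $n$ of points, and $rn=\lambda|\Gamma|$.
\end{proof}

Call a quadruple $(c,\ell,d,s)$ of integers {\it admissible} if $2\le\ell<c$, $d\ge2$, and
\begin{equation}\label{eq:adm}
\frac{s-1}{d-1}=\frac{c(\ell-1)}{\ell(c-1)}.
\end{equation}
We attach to it the numbers
\[u=\gcd(\ell,c),\quad w=\gcd(\ell-1,c-1),\quad R_1=\frac{\ell}{u},\quad R_2=\frac{c-1}{w},\]
\[e=d-s,\qquad h=d-1-\ell e.\]

\begin{lemma}\label{lem:arith}
Let $(c,\ell,d,s)$ be admissible. Then{\rm\,:}
\begin{itemize}
\item[\rm(1)] $R_1R_2\mid d-1$, $uw\mid c-\ell$ and $u<R_2${\rm\,;} in particular, $R_2\ge2${\rm\,;}
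\item[\rm(2)] $d/2<s<d$ and $ch=\ell(s-1)$, and $h$ is a positive divisor of both $\ell(\ell-1)e$ and $(d-1)(s-1)${\rm\,;}
\item[\rm(3)] $\ell<d$, $c<d^2$ and $cd<(\ell s)^2${\rm\,;}
\item[\rm(4)] if $d\ge7$, then neither $d-1$ nor $\binom{d-1}{2}$ divides $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) In lowest terms, the right side of \eqref{eq:adm} has numerator $\frac cu\cdot\frac{\ell-1}{w}$ and denominator $R_1R_2$. The numbers $u$ and $w$ are coprime and divide $c-\ell$. Hence $uw\le c-\ell<c-1=wR_2$.

(2) The right side of \eqref{eq:adm} equals $(1-1/\ell)/(1-1/c)$, which lies strictly between $1/2$ and $1$. So $d/2<s<d$. Clearing denominators in \eqref{eq:adm} gives $ch=\ell(s-1)$, so $h>0$. Since $s-1=h+(\ell-1)e$, we get $(c-\ell)h=\ell(\ell-1)e$. Also $che=(d-1-h)(s-1)$.

(3) As $e,h\ge1$, we have $\ell<d$ and $c<\ell s<d^2$. Further, $d<2s\le\ell s$.

(4) The number $R_2\ge2$ divides $c-1$ and $d-1$, so $d-1\nmid c$. If $\binom{d-1}{2}\mid c$, then $R_2\mid 2c$, so $R_2=2$. But then $c=2w+1<2\ell<2d\le\binom{d-1}{2}$, a contradiction.
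\end{proof}

The next lemma is known\,; see, for example, \cite{DP21,DP23}. We include the short proof.

\begin{lemma}\label{lem:quot}
Let $\calD$ be $G$-flag-transitive, and let $\Sigma$ be a $G$-invariant partition of $\calP$ into $d>1$ classes of size $c>1$.
\begin{itemize}
\item[\rm(1)] There is an admissible quadruple $(c,\ell,d,s)$ such that every block meets exactly $s$ classes, each in $\ell$ points. Further, $\calD$ is non-trivial.
\item[\rm(2)] For $\Delta\in\Sigma$, the non-empty sets $B\cap\Delta$ form a $G_\Delta^\Delta$-flag-transitive design on $\Delta$, the {\em inner design}.
\item[\rm(3)] The sets $\{\Delta\in\Sigma\mid B\cap\Delta\ne\emptyset\}$ form a $G^\Sigma$-flag-transitive design $\calD^\Sigma$ on $\Sigma$, the {\em quotient design}.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\theta=(k-1)/(v-1)$, so $0<\theta<1$, and let $\a\in\Delta\in\Sigma$. Lemma \ref{lem:count}, applied to $\Delta\setminus\{\a\}$ and $\calP\setminus\Delta$, shows that $\ell$ and $s=k/\ell$ are well defined, and that
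\begin{equation}\label{eq:theta}
\ell-1=\theta(c-1),\qquad \ell(s-1)=\theta c(d-1).
\end{equation}
Thus $(c,\ell,d,s)$ is admissible. Since $k\le c(d-1)$, some $k$-set meets $\Delta$ in exactly one point, and such a set is not a block.

The group $G_\Delta$ is transitive on the flags $(\a,B)$ with $\a\in\Delta$. So all non-empty sets $B\cap\Delta$ arise from equally many blocks, and (2) follows. Likewise all the sets in (3) arise from equally many blocks, and any two classes are met by exactly $\lambda c^2/\ell^2$ common blocks.
\end{proof}

We call $\calD$ a {\it grid design} if some flag-transitive group preserves both a partition of $\calP$ into $d$ classes of size $c$ and a partition into $c$ classes of size $d$, where $c,d>1$. Examples are given in \cite{ADDP,CP16}.

\section{Infinite families}\label{sec:exam}

In this section we verify that the three families in Theorem \ref{thm:main} consist of flag-transitive designs. A fourth family shows that the exponent $1/2$ cannot be lowered.

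\begin{example}\label{ex:cyc}
Let $1\ne H\le U\le\FF_p^\times$ and $G=\FF_p{:}U\le\AGL_1(p)$. Take the images of $H$ under $G$ as blocks. The stabilizer of the block $H$ contains the group $H$, so $G$ is flag-transitive. For distinct $\a,\a'\in\FF_p$, the pairs $(a,\beta)\in U\times\FF_p$ with $\a,\a'\in aH+\beta$ correspond bijectively to the pairs $(\zeta,\zeta')\in H^2$ with $\zeta-\zeta'\in(\a-\a')U$. Their number is
\[|H|\cdot|\{\zeta\in H\mid \zeta-1\in(\a-\a')U\}|.\]
All blocks arise from equally many pairs $(a,\beta)$. Hence we obtain a design exactly when the condition in Theorem \ref{thm:main}\,{\bf(1)} holds.
\end{example}

\begin{example}\label{ex:line}
Let $G=\PSL_2(p)$ or $\PGL_2(p)$ act on the projective line, and let $B$ be an orbit of a subgroup of $G$, with $2\le|B|\le p$. Since $G$ is $2$-transitive, $B^G$ is the block set of a design. Since $G_B$ is transitive on $B$, it is flag-transitive.
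\end{example}

\begin{example}\label{ex:wreath}
Let $\calW=\calW(\calS,d)$, let $L$ and $N$ be as in Definition \ref{def:seed}, and put
\[\widehat G=\{y\pi\mid \pi\in\S_d,\ y_1,\dots,y_d\mbox{ lie in one coset of $N$ in $L$}\}.\]
This group preserves the set of blocks and the {\it natural partition} with classes $\Delta\times\{i\}$.

Let $((\a,i),B)$ and $((\a',i'),B')$ be flags, where $B$ and $B'$ use the sets of types $J$ and $J'$. Choose $a\in L$ mapping $(\a,B_i,J)$ to $(\a',B'_{i'},J')$. Each type in use occurs $s/j$ times. So there is $\pi\in\S_d$ with $i^\pi=i'$ such that, for each $n$, the sets $(B_n)^a$ and $B'_{n^\pi}$ are both empty or have the same type. Choose $y_n\in aN$ mapping $B_n$ to $B'_{n^\pi}$, with $y_i=a$. Then $y\pi$ maps the first flag to the second. Hence $\widehat G$ is flag-transitive.

Now choose a block uniformly at random. A given slice is non-empty with probability $s/d$, and it is then uniformly distributed on $\calB_0$. Moreover, $N^d{:}\S_d$ is transitive on ordered pairs of points from different classes. Thus two given points lie in the block with probability
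\[\frac sd\cdot\frac{\ell(\ell-1)}{c(c-1)}\qquad\mbox{or}\qquad\frac{s(s-1)}{d(d-1)}\cdot\frac{\ell^2}{c^2},\]
according as they lie in the same class or not. These are equal by \eqref{eq:adm}. So $\calW$ is a design with $v=cd$ and $k=\ell s$, and it is non-trivial by Lemma \ref{lem:quot}.

Suppose $c\le5$. Then $\calD_0$ is trivial, so $L$ is primitive by Lemma \ref{lem:quot}, and the types are the orbits on $\calB_0$ of a transitive normal subgroup of $L$. There is more than one type only if $(c,\ell)=(4,2)$ and $N$ is the Klein group, or $c=5$, $\ell\in\{2,3\}$ and $L\le\AGL_1(5)$. In the latter case $\ell=2$, as otherwise there are $30$ flags. For $(c,\ell)=(4,2)$ the number $s=(2d+1)/3$ is odd, so $j\ne2$. The remaining possibilities give Table \ref{tab}.
\end{example}

\begin{example}\label{ex:cycle}
This family is due to Alltop \cite{Alltop}. Let $k\ge6$ and $n=2k-3$. Take the edges of the complete graph on $n$ vertices as points, and the cycles of length $k$ as blocks. The group $\S_n$ is flag-transitive and has two orbits on pairs of points. The proportion of adjacent pairs of edges is $2/(k-1)$ in a block and $4/(n+1)$ in the whole graph. These are equal, so we have a non-trivial design. Here
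\[v=(2k-3)(k-2)\ge k^2,\qquad v-1=(2k-5)(k-1).\]
Neither $v$ nor $v-1$ is prime, while wreath designs have $v<k^2$ by Lemma \ref{lem:arith}\,(3). So this design lies in none of the three families.
\end{example}

\section{The primitive case}\label{sec:prim}

We turn to case {\bf(A)}. Call a primitive group of degree $n$ {\it standard} if it is $\A_n$ or $\S_n$, a subgroup of $\AGL_1(p)$ with $n=p$, or one of $\PSL_2(p)$ and $\PGL_2(p)$ with $n=p+1$. Let $X_0$ be the set of degrees of the non-standard primitive groups that are flag-transitive on some design, possibly trivial.

\begin{lemma}\label{lem:X0}
The set $X_0$ is thin.
\end{lemma}

\begin{proof}
The integers counted by Cameron, Neumann and Teague include $p$ and $p+1$ for all primes $p\ge5$, and these account for $2\pi(x)+O(1)$ of them. So only $O(x^{1/2})$ members of $X_0$ up to $x$ have neither form.

Let $H$ be a non-standard primitive group of degree $n\in\{p,p+1\}$, flag-transitive on a design. If $n=p$, then $H$ is $2$-transitive by Burnside's theorem. If $n=p+1$, then $0<k-1<p$, so by Lemma \ref{lem:count} every non-trivial suborbit has length divisible by $p$. Again $H$ is $2$-transitive. By the list of $2$-transitive groups, either $n\le276$, or $n$ is one of
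\[q,\ q+1\ \ (q\mbox{ a proper prime power}),\qquad \frac{q^m-1}{q-1}\ \ (m\ge3),\qquad 2^{m-1}(2^m\pm1).\]
There are $O(x^{1/2}\log x)$ such integers up to $x$.
\end{proof}

\begin{proposition}\label{prop:prim}
Let $\calD$ be a non-trivial $G$-flag-transitive design, with $G$ primitive on $\calP$ and $v\notin X_0$. Then $\calD$ is a cyclotomic design or a projective line design.
\end{proposition}

\begin{proof}
The group $G$ is standard, and it is not $\A_v$ or $\S_v$ since $\calD$ is non-trivial. Let $B$ be a block.

Suppose $G=\FF_p{:}U\le\AGL_1(p)$. Then $G_B$ contains no non-trivial translation, so it is cyclic and fixes a point. After an affine change of coordinate, $G_B=H\le U$ and $B$ is the orbit $H$ of $1$. Example \ref{ex:cyc} now applies.

Suppose $G=\PSL_2(p)$ or $\PGL_2(p)$. If $p$ divides $|G_B|$, then $k\in\{1,p,p+1\}$, which is impossible. By Dickson's list of subgroups, $G_B$ is therefore cyclic, dihedral, $\A_4$, $\S_4$ or $\A_5$.
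\end{proof}

\section{The alternating case}\label{sec:alt}

In case {\bf(B)} we work under the following hypothesis. Here $d_0\ge30$ is an absolute constant, chosen large enough for the proof of Lemma \ref{lem:factors}.

\begin{hypothesis}\label{hyp}
Let $\calD$ be a $G$-flag-transitive design, and let $\Sigma$ be a $G$-invariant partition of $\calP$ into $d\ge d_0$ classes of size $c>1$, with $G^\Sigma\ge\Alt(\Sigma)$. Let $(c,\ell,d,s)$ be as in Lemma \ref{lem:quot}. Fix $\Delta\in\Sigma$, and put $L=G_\Delta^\Delta$.
\end{hypothesis}

\begin{proposition}\label{prop:alt}
Under {\rm Hypothesis \ref{hyp}}, one of the following holds{\rm\,:}
\begin{itemize}
\item[\rm(1)] $\calD$ is a wreath design $\calW(\calS,d)$ with natural partition $\Sigma${\rm\,;}
\item[\rm(2)] $s=d-1${\rm\,;}
\item[\rm(3)] $\calD$ or one of its quotient designs is a grid design.
\end{itemize}
\end{proposition}

We first determine the shape of $G$, in Lemmas \ref{lem:factors}\,-\,\ref{lem:base}. The classes may have almost $d^2$ points, so $L$ can itself involve large alternating groups. The arithmetic of Section \ref{sec:prelim} keeps these under control.

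\begin{lemma}\label{lem:factors}
Under {\rm Hypothesis \ref{hyp}}, there are at most two integers $m\ge d/3$ such that $\A_m$ is a composition factor of $L$, and $d-1$ is not one of them.
\end{lemma}

\begin{proof}
A maximal chain of $L$-invariant partitions of $\Delta$ gives primitive groups, the primitive components of $L$, whose degrees have product $c$. Every composition factor of $L$ is a composition factor of some component. This follows by induction, because the kernel of $L$ on a partition is a subdirect product of normal subgroups of the groups induced on the classes.

Let $H$ be a component of degree $n$ with a composition factor $\A_m$, where $m\ge d/3$. We have $n\le c<d^2$. For $d_0$ large, it follows that $m>\log_2n$, and that $m!/2$ exceeds both $n^{1+\log_2n}$ and $|\M_{24}|$. By Mar\'oti's Lemma, $\A_{m'}^z\le H\le\S_{m'}\wr\S_z$ and $n=\binom{m'}{a}^z$. Since $z\le\log_2n<m$, the group $H/\A_{m'}^z\le\S_2\wr\S_z$ has no composition factor $\A_m$. So $m'=m$.

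Thus each component accounts for at most one value of $m$, and then it has degree at least $d/3$. As $(d/3)^3>d^2>c$, the first claim follows. If $m=d-1$, then $n<d^2$ forces $n$ to be $d-1$, $(d-1)^2$ or $\binom{d-1}{2}$. Since $n\mid c$, this contradicts Lemma \ref{lem:arith}\,(4).
\end{proof}

The next proof uses the classical commutator argument for producing $3$-cycles (see \cite[Sec.\,3.3]{DM}). Its first step is similar in spirit to Babai's unaffected stabilizers lemma \cite{Babai}.

\begin{lemma}\label{lem:top}
Under {\rm Hypothesis \ref{hyp}}, we may identify $\calP$ with $\Delta\times[d]$ so that the classes are the sets $\Delta\times\{i\}$ and $G$ contains $\A_d$, acting on the second coordinate only.
\end{lemma}

\begin{proof}
{\bf(a)} Let $K$ be the kernel of $G$ on $\Sigma$. The group $L/K^\Delta$ is a quotient of $G_\Delta/K$, which is $\A_{d-1}$ or $\S_{d-1}$. So $|L:K^\Delta|\le2$ by Lemma \ref{lem:factors}. By the same lemma, we can choose an integer $m$ with $d/3\le m\le d/2$ such that $\A_m$ is not a composition factor of $L$.

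Let $Y$ be any set of $m$ classes. Let $F$ be the subgroup of $G$ fixing each class outside $Y$ setwise, and $F_0$ the subgroup fixing each of them pointwise. Since $K\le F$, the group induced by $F$ on a class outside $Y$ has index at most $2$ in a copy of $L$. Now $F/F_0$ is a subdirect product of these groups, so it has no composition factor $\A_m$. But $F$ induces $\Alt(Y)$ or $\Sym(Y)$ on $Y$. Hence $F_0$ induces at least $\Alt(Y)$ on $Y$.\smallskip

{\bf(b)} Suppose that $g,g'\in G$ both move the class $\Delta$, and that no point outside $\Delta$ is moved by both. Then $\Delta$, $\Delta^g$, $\Delta^{g'}$ are distinct. On the support of $g$, the element $g'$ agrees with the involution $\iota=\prod_{\a\in\Delta}(\a,\a^{g'})$. Therefore
\begin{equation}\label{eq:comm}
[g,g']=g^{-1}\iota g\,\iota=\prod_{\a\in\Delta}(\a,\a^{g'},\a^g).
\end{equation}
Call an element {\it pure} if it has order $3$, permutes three classes cyclically, and fixes all other points. As $2m\le d$, there are two sets of $m$ classes having only $\Delta$ in common. So by {\bf(a)} and \eqref{eq:comm}, $G$ contains a pure element. By conjugation, every $3$-cycle on $\Sigma$ is induced by a pure element of $G$.\smallskip

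{\bf(c)} Number the classes $\Delta_1=\Delta,\Delta_2,\dots,\Delta_d$. Let $g_2\in G$ be a pure element inducing $(\Delta_1,\Delta_2,\Delta_3)$, and put $g_1=1$, $g_3=g_2^2$. For $i\ge4$, choose a pure element $g_i\in G$ that maps $\Delta_1$ to $\Delta_i$ and fixes $\Delta_2$ and $\Delta_3$. Give the point $\a^{g_i}$ the label $(\a,i)$. Then $g_2$ is the permutation $(1,2,3)$ of the second coordinate. By \eqref{eq:comm}, $[g_2,g_i]$ is the permutation $(1,i,2)$ for $i\ge4$. These generate $\A_d$.
\end{proof}

From now on we use this identification, so that $\A_d\le G\le\Sym(\Delta)\wr\S_d$.

\begin{lemma}\label{lem:base}
There is a normal subgroup $N$ of $L$ with the following properties.
\begin{itemize}
\item[\rm(1)] The entries of any element of $G$ lie in a single coset of $N$ in $L$.
\item[\rm(2)] For $i\ne i'$ and $n\in N$, there is $y\in G\cap\Sym(\Delta)^d$ with $y_i=n$ whose entries outside the positions $i,i'$ are trivial.
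\end{itemize}
\end{lemma}

\begin{proof}
Let $K=G\cap\Sym(\Delta)^d$. The elements of $K$ that are trivial outside the positions $i,i'$ form a group. Let $N$ be its projection to position $i$. Since $\A_d\le G$, this does not depend on $(i,i')$, and (2) holds. Clearly $N\le L$. Given $a\in L$, there is $y\pi\in G$ with $y_1=a$ and $1^\pi=1$. Multiplying on the right by an element of $\A_d$, we may assume that $2^\pi=2$ as well. Conjugation by $y\pi$ then gives $N^a=N$.

Now let $g=y\pi\in G$ be arbitrary. Multiplying on both sides by elements of $\A_d$ shows that each $y_i$ lies in $L$. For $\sigma\in\A_d$ we have $y\sigma y^{-1}=g(\pi^{-1}\sigma\pi)g^{-1}\in G$. Hence $K$ contains $y\sigma y^{-1}\sigma^{-1}$, whose entry in position $i$ is $y_iy_{i^\sigma}^{-1}$.

Taking $\sigma=(i,i',i'')$, we get $z\in K$ with $z_i=y_iy_{i'}^{-1}$ which is trivial outside $i,i',i''$. Apply the same operation to $z$, with $\sigma=(i,m,m')$ and $m,m'\notin\{i,i',i''\}$. The result has entries $z_i$ and $z_i^{-1}$ in positions $i$ and $m'$, and is trivial elsewhere. Thus $y_iy_{i'}^{-1}\in N$, which proves (1).
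\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alt}]
Suppose first that $N$ has $c'>1$ orbits on $\Delta$. By Lemma \ref{lem:base}\,(1), an element $y\pi\in G$ maps $O\times\{i\}$ to $O^{y_1}\times\{i^\pi\}$ for each $N$-orbit $O$. So these $c'd$ sets form a $G$-invariant partition $\Sigma'$. In its action on $\Sigma'$, the group $G$ preserves the partition according to $i$ and the partition according to $O$. Hence $\calD^{\Sigma'}$, or $\calD$ itself if $N=1$, is a grid design. This is part (3).

We may now assume that $N$ is transitive on $\Delta$ and that $s\le d-2$. Let $\calD_0=(\Delta,\calB_0)$ be the inner design. As $\A_d\le G$, every non-empty slice of a block lies in $\calB_0$. Let $\calT$ be the set of $N$-orbits on $\calB_0$, which we call types. For a set $B\subseteq\calP$ whose non-empty slices lie in $\calB_0$, define
\[\mu_B(T)=|\{i\mid B_i\in T\}|\qquad(T\in\calT).\]
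By Lemma \ref{lem:base}\,(1),
\begin{equation}\label{eq:mu}
\mu_{B^g}(T^{y_1})=\mu_B(T)\qquad\mbox{for all }g=y\pi\in G.
\end{equation}

We claim that if $B$ is a block and $\mu_{B'}=\mu_B$, then $B'$ is a block. Some $\pi\in\S_d$ rearranges the slices of $B$ so that, in each position, the slices of $B^\pi$ and $B'$ are both empty or have the same type. Since $B$ has two empty slices, we may take $\pi$ even, and then $B^\pi$ is a block. Fix a position $i'$ where it is empty. By Lemma \ref{lem:base}\,(2), any non-empty slice can be moved to any other set of its type by an element of $G$ acting only in that position and in position $i'$. Doing this for each slice in turn carries $B^\pi$ to $B'$, as claimed.

Fix a block $B$, let $J$ be the support of $\mu_B$, and put $j=|J|$. The group $G_B$ is transitive on the classes meeting $B$. So by \eqref{eq:mu}, $\mu_B$ is constant on $J$, with value $s/j$. Put $\calJ=J^L$. Every element of $L$ is the first entry of an element of $G$. Hence, by block-transitivity, \eqref{eq:mu} and the claim, the blocks of $\calD$ are exactly the sets described in Theorem \ref{thm:main}\,{\bf(3)} for $\calS=(\calD_0,\calT,\calJ)$.

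It remains to check that $\calS$ is a seed. The family $\calJ$ covers $\calT$, since $L$ is transitive on $\calB_0$. The present groups $L$ and $N$ are contained in those of Definition \ref{def:seed}, so (i) holds. Every triple $(\a,C,J')$ as in (ii) comes from a flag $((\a,1),B')$ of $\calD$ such that $B'_1=C$ and $\mu_{B'}$ has support $J'$. If $y\pi\in G$ maps one such flag to another, then $y_1\in L$ maps the first triple to the second. So (ii) holds, and we have part (1).
\end{proof}

\section{The remaining cases}\label{sec:rest}

We now show that case {\bf(C)}, and parts (2) and (3) of Proposition \ref{prop:alt}, occur only for a thin set of $v$. In this section $t=\max\{\tau(n)\mid n\le x^3\}$, so that $t=O_\eps(x^\eps)$.

The multiples of a thin set are far from thin, but the admissible multiples behave much better. For a set $X$ of positive integers, put
\[X^+=\{cd\mid d\in X,\mbox{ and $(c,\ell,d,s)$ is admissible for some $\ell,s$}\}.\]

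\begin{lemma}\label{lem:plus}
If $X$ is thin, then so is $X^+$.
\end{lemma}

\begin{proof}
Fix $d\le x$ and put $z=x/d$. We count the values $c\le z$ that occur with $d$ in an admissible quadruple. By Lemma \ref{lem:arith}\,(1), there are at most $t^2$ choices for $(R_1,R_2)$. If $R_2>\sqrt z$, then $c=1+wR_2$ takes at most $\sqrt z$ values. If $R_2\le\sqrt z$, then $u<R_2$ takes at most $\sqrt z$ values. Each of them determines $\ell=uR_1$, and leaves at most $t$ choices for the divisor $w$ of $\ell-1$. So there are at most $t^3\sqrt z$ values of $c$, and
\[|X^+\cap[1,x]|\le t^3x^{1/2}\sum_{d\in X,\ d\le x}d^{-1/2}.\]
Since $X$ is thin, splitting into dyadic intervals shows that the sum is $O_\eps(x^\eps)$.
\end{proof}

Lemma \ref{lem:plus} does not cover the cases where $d$ or $d-1$ is prime. For these, and for Proposition \ref{prop:alt}, we need three more sets\,:
\begin{itemize}
\item[] $X_1$\,: the numbers $cd$ with $(c,\ell,d,s)$ admissible and $s=d-1$\,;
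\item[] $X_2$\,: the numbers $cd$ with $(c,\ell,d,s)$ admissible, $d-1$ prime, and $s$ a divisor of $d(d-1)(d-2)$\,;
\item[] $X_3$\,: the numbers of points of grid designs.
\end{itemize}

\begin{lemma}\label{lem:X123}
The sets $X_1$, $X_2$ and $X_3$ are thin.
\end{lemma}

\begin{proof}
In each case we count the members $cd\le x$.

{\bf(a)} For $X_1$ we have $e=1$. By Lemma \ref{lem:arith}, $\ell^2<cd\le x$ and $h\mid\ell(\ell-1)$. The pair $(\ell,h)$ determines $d=\ell+h+1$ and $c=\ell(d-2)/h$. So there are at most $t\sqrt x$ members.

{\bf(b)} For $X_2$, Lemma \ref{lem:arith}\,(1) gives $R_2=d-1$. Hence $c\ge d$ and $d\le\sqrt x$. Given $d$, there are at most $t$ choices for $s$, and then at most $t$ for the divisor $h$ of $(d-1)(s-1)$. These determine $\ell=(d-1-h)/(d-s)$ and $c$. So there are at most $t^2\sqrt x$ members.

{\bf(c)} For $X_3$, let the two class sizes be $c\le d$, and let blocks meet these classes in $\ell$ and $m$ points, respectively. Write $(k-1)/(v-1)=f/g$ in lowest terms, so $0<f<g$. By \eqref{eq:theta} there are positive integers $a,a'$ such that
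\[c=1+ag,\quad d=1+a'g,\quad \ell=1+af,\quad m=1+a'f.\]
Then $k=1+f(a+a'+aa'g)$, so that
\[k-\ell m=aa'f(g-f).\]
Now $m$ divides $k$ and is coprime to $a'f$. Hence $m$ divides $n=a(g-f)$, and $1\le n<c\le\sqrt x$. Given $n$, there are at most $t$ choices each for $a$, for $m$, and for the divisor $f$ of $m-1$. These determine $g$ and $a'$, and so $c$ and $d$. Thus there are at most $t^3\sqrt x$ members.
\end{proof}

By Lemmas \ref{lem:X0}, \ref{lem:plus} and \ref{lem:X123}, the following set is thin\,:
\begin{equation}\label{eq:E}
\calE=[d_0^3]\cup X_0\cup X_0^+\cup X_1\cup X_2\cup X_3\cup X_3^+.
\end{equation}

\begin{proposition}\label{prop:imprim}
Let $\calD$ be a $G$-flag-transitive design with $v\notin\calE$ and $G$ imprimitive on $\calP$, and let $\Sigma$ be any maximal $G$-invariant partition. Then $G^\Sigma\ge\Alt(\Sigma)$, and $\calD$ is a wreath design with natural partition $\Sigma$.
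\end{proposition}

\begin{proof}
Let $(c,\ell,d,s)$ be as in Lemma \ref{lem:quot}. Since $d_0^3<v<d^3$, we have $d>d_0$. The primitive group $G^\Sigma$ is flag-transitive on $\calD^\Sigma$. Hence $s$ divides $|G^\Sigma|$, and $G^\Sigma$ is standard because $v\notin X_0^+$.

If $d$ is prime and $G^\Sigma\le\AGL_1(d)$, then $s\mid d-1$. As $s>d/2$, this gives $s=d-1$ and $v\in X_1$. If $d=p+1$ and $G^\Sigma\le\PGL_2(p)$, then $s\mid d(d-1)(d-2)$ and $v\in X_2$. Both are excluded, so $G^\Sigma\ge\Alt(\Sigma)$, and Proposition \ref{prop:alt} applies. Its part (2) would give $v\in X_1$, and its part (3) would give $v\in X_3\cup X_3^+$. So part (1) holds.
\end{proof}

\section{Isomorphisms and densities}\label{sec:count}

To count wreath designs, we show that the seed can be recovered from the design. Two seeds are {\it isomorphic} if some bijection of their point sets matches their blocks, their types and their families $\calJ$.

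\begin{proposition}\label{prop:iso}
Let $\calW=\calW(\calS,d)$ and $\calW'=\calW(\calS',d')$ both have $v\notin\calE$ points, and suppose that $s\ge3j$ and $s'\ge3j'$. Then $\calW\cong\calW'$ if and only if $\calS\cong\calS'$. Further, $\Aut(\calW)$ is the group $\widehat G$ of {\rm Example \ref{ex:wreath}}.
\end{proposition}

\begin{proof}
We first show that the natural partition $\Sigma$ is determined by $\calW$. The number $v=cd$ is composite, and so is $v-1$, being a proper multiple of $R_2$. By Proposition \ref{prop:prim}, $\Aut(\calW)$ is imprimitive. Let $\Pi$ be any maximal partition invariant under it. By Proposition \ref{prop:imprim}, the quotient $\calW^\Pi$ is trivial.

The pointwise stabilizer in $\widehat G$ of a class of $\Sigma$ is transitive on the remaining points. So a class of $\Pi$ meeting two classes of $\Sigma$ would contain more than half of $\calP$, which is impossible. Thus $\Pi$ refines $\Sigma$. If $\Pi\ne\Sigma$, then $\widehat G$ induces an imprimitive flag-transitive group on the trivial design $\calW^\Pi$, contrary to Lemma \ref{lem:quot}\,(1). Hence $\Pi=\Sigma$.

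Therefore an isomorphism $\calW\to\calW'$ has the form $(\a,i)\mapsto(\a^{y_i},i^\pi)$, where each $y_i$ is an isomorphism $\calD_0\to\calD_0'$. In a block of $\calW$, each type occurs either $0$ or $s/j\ge3$ times. So replacing one non-empty slice by another member of $\calB_0$ gives a block if and only if the two have the same type. The same holds in $\calW'$. It follows that $y_i$ induces a bijection $\bar y_i:\calT\to\calT'$.

We claim that $T^{\bar y_i}=T^{\bar y_{i'}}$ for all $T\in\calT$ and $i\ne i'$. If $j=j'=1$, this follows by considering a block whose slices at $i$ and $i'$ have type $T$. Otherwise, passing to the inverse isomorphism if necessary, assume $j\ge2$. Take a block whose slices at $i$ and $i'$ have types $T$ and $T_1\ne T$, and the block obtained by exchanging these two slices. In the two image blocks, the numbers of occurrences of any type differ by at most $2$, so they are equal. Hence the multisets $\{T^{\bar y_i},T_1^{\bar y_{i'}}\}$ and $\{T_1^{\bar y_i},T^{\bar y_{i'}}\}$ coincide. As $T^{\bar y_i}\ne T_1^{\bar y_i}$, the claim follows.

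Thus $y_1$ maps $\calJ$ to $\calJ'$, and $\calS\cong\calS'$. The converse is clear. Taking $\calW'=\calW$ gives $\Aut(\calW)=\widehat G$.
\end{proof}

\begin{lemma}\label{lem:tail}
For $M\ge1$, the number of integers $cd\le x$ with $(c,\ell,d,s)$ admissible and $c>M$ is $O_\eps(xM^{-1+\eps})$.
\end{lemma}

\begin{proof}
For given $(c,\ell)$, the number $d-1$ is a positive multiple of $R_1R_2$. So the number of values of $d$ is at most
\[\frac{x}{cR_1R_2}\le\frac{2x}{\ell}\cdot\frac{uw}{c^2}.\]
Fix $\ell$ and divisors $u\mid\ell$ and $w\mid\ell-1$. By Lemma \ref{lem:arith}\,(1), the possible $c$ lie in a progression with difference $uw$. The least of them, say $c_1$, exceeds each of $M$, $\ell$ and $uw$. Hence
\[\sum_c\frac{uw}{c^2}\le\frac{uw}{c_1^2}+\frac1{c_1}\le\frac{2}{\max(M,\ell)}.\]
The total is therefore at most
\[4x\sum_{\ell\ge2}\frac{\tau(\ell)\tau(\ell-1)}{\ell\max(M,\ell)}=O_\eps(xM^{-1+\eps}).\qedhere\]
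\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\calE$ be the thin set \eqref{eq:E}. The designs in {\bf(1)}\,-\,{\bf(3)} are flag-transitive by Examples \ref{ex:cyc}\,-\,\ref{ex:wreath}. Conversely, let $\calD$ be non-trivial and $G$-flag-transitive, with $v\notin\calE$. In case {\bf(A)}, Proposition \ref{prop:prim} gives {\bf(1)} or {\bf(2)}. By Proposition \ref{prop:imprim}, case {\bf(B)} gives {\bf(3)}, and case {\bf(C)} does not occur. Finally, by Example \ref{ex:cycle}, any set with the stated property contains $(2k-3)(k-2)$ for every $k\ge6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Each type of a seed contains at least two blocks, because $N$ is transitive on $\Delta$. So, by Lemma \ref{lem:arith}, a wreath design has $b\ge2^s>2^{d/2}>2^{v^{1/3}/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
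The members of $\calE$ and the numbers $p$ and $p+1$ have density zero. So (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:tail}.

Let $\nu_M(v)$ be the number of isomorphism classes of seeds $\calS$ on $c\le M$ points such that $c\mid v$ and $\calW(\calS,v/c)$ is defined. There are finitely many seeds on at most $M$ points, and for $v>M$ each imposes a congruence condition on $v$. So $\nu_M$ is bounded and eventually periodic. For these seeds $s>v/(2M)$, so that $s\ge3j$ when $v$ is large. By (1) and Proposition \ref{prop:iso}, we have $\nu=\nu_M$ outside a set of upper density $O_\eps(M^{-1+\eps})$. Letting $M\to\infty$, we see that each $\delta_n$ exists and that $\sum_n\delta_n=1$.

The function $\nu_M$ vanishes on the integers with no prime factor up to $M$. By Mertens' theorem, their density is at least a positive constant times $1/\log M$. Taking $\eps=1/2$ and $M$ large gives $\delta_0>0$. Finally, Table \ref{tab} shows that $\nu(v)>0$ for all $v>4$ with $v\equiv3$ or $4\pmod{12}$. Hence $\delta_0\le5/6$.
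\end{proof}

\end{document}
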